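\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[left=3.4cm,right=3.4cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Linearization with non-semi-simple linear part]
{A short proof of linearization for biholomorphisms with non-semi-simple linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mi and Stolovitch on the
holomorphic linearization of germs of biholomorphisms of $(\C^n,0)$ whose
eigenvalues have modulus at most $1$, with Jordan blocks of any size inside the
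unit circle. The homological operator is estimated by Cramer's rule, and the
formal linearization is then bounded directly, by induction on the degree. The
same proof allows the Diophantine assumptions to be replaced by Brjuno's
condition.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a germ of biholomorphism $F(z)=Az+f(z)$ of $(\C^n,0)$, where $f$ has
order at least $2$, and write $\lambda=(\lambda_1,\dots,\lambda_n)$ for the
eigenvalues of $A$. A \emph{linearization} of $F$ is a solution
$\Phi(z)=z+O(|z|^2)$ of
\begin{equation}\label{conj}
F\circ\Phi=\Phi\circ A .
\end{equation}
The matrix $A$ is \emph{non-resonant} if none of the divisors
$\lambda^\alpha-\lambda_j$, with $\alpha\in\N^n$ and $|\alpha|\ge2$, is zero.
In that case \eqref{conj} has exactly one formal solution, and the question is
whether it converges.

For diagonalizable $A$, the theorem of C.L.~Siegel \cite{Sie42} (see
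E.~Zehnder \cite{Zeh77} for several variables) gives convergence when, for some
$C_0,\sigma>0$, all the divisors satisfy
\begin{equation}\label{siegel}
|\lambda^\alpha-\lambda_j|\ge C_0|\alpha|^{-\sigma}.
\end{equation}
By the work of A.D.~Brjuno \cite{Bru71} and H.~R\"ussmann \cite{Ru02}, it is
enough that
\begin{equation}\label{brjuno}
\mathcal B:=\sum_{\nu\ge0}2^{-\nu}\log\frac1{\omega(2^{\nu+1})}<\infty,
\end{equation}
where $\omega(k)$ is the smallest of the numbers $1$ and
$|\lambda^\alpha-\lambda_j|$, for $2\le|\alpha|\le k$ and $1\le j\le n$.

Jordan blocks change the picture. J.-C.~Yoccoz \cite[pp.~86--87]{Yoc95} showed
that a block with eigenvalue on the unit circle obstructs convergence in
general. D.~DeLatte and T.~Gramchev \cite{DG02} obtained convergence in
dimensions $3$ and $4$ for a block of size $2$ inside the circle, under a
condition of R\"ussmann's type. Y.~Mi and L.~Stolovitch \cite{MS22} treated all
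dimensions and all sizes of blocks, under Diophantine conditions. The setting
of these positive results is
\begin{equation}\label{standing}
\begin{gathered}
0<|\lambda_j|\le1\ \text{ for all } j,\\
\text{every Jordan block of size $\ge2$ has its eigenvalue inside the unit circle.}
\end{gathered}
\end{equation}

The purpose of this note is a simpler proof of the theorem of Mi and
Stolovitch. To state it, let $1=\mu_1>\dots>\mu_m$ be the distinct moduli of the
eigenvalues. Put $\mathcal I_i=\{j:|\lambda_j|=\mu_i\}$ and, for
$\alpha\in\N^n$, put $\kappa_i=\sum_{j\in\mathcal I_i}\alpha_j$.

\begin{Theorem}[{\cite[Theorem 1.1]{MS22}}]\label{thMS}
Let $A$ be non-resonant and satisfy \eqref{standing}. Suppose that there are
$C_0,\sigma>0$ such that \eqref{siegel} holds for $|\alpha|\ge2$ and
$j\in\mathcal I_i$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $i=1$, and $\kappa_s=0$ for $s\ge2$;
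\item $i\ge2$, $\kappa_i=1$, and $\kappa_s=0$ for $s\notin\{1,i\}$;
\item $i\ge3$, $\kappa_s=0$ for $s\ge i$, and
$\prod_{s=2}^{i-1}\mu_s^{\kappa_s}=\mu_i$ (a \emph{quasi-resonance}).
\end{enumerate}
Then \eqref{conj} has a unique solution $\Phi(z)=z+O(|z|^2)$ that is
biholomorphic near $0$.
\end{Theorem}

\begin{Remark}
Cases (a), (b) and (c) are conditions (1.10), (1.11) and (1.9) of \cite{MS22}.
Alternative (I) of the theorem there is the situation where (c) never occurs,
and alternative (II) is the remaining one. In \cite{MS22} the matrix $A$ is in
Jordan form with a small off-diagonal entry $\epsilon$; here any linear
coordinates are allowed.
\end{Remark}

\begin{Remark}\label{remJ}
The second line of \eqref{standing} is not written in the statement of
\cite[Theorem 1.1]{MS22}. It is assumed in the proof, where the blocks are
attached to moduli $\mu_d$ with $d\ge2$ (see \cite[Section 4]{MS22}), and the
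theorem is false without it. Section~\ref{secex} gives an explicit example.
\end{Remark}

Theorem~\ref{thMS} will be deduced from a stronger statement, in which
quasi-resonances play no role.

\begin{Theorem}\label{thB}
Let $A$ be non-resonant and satisfy \eqref{standing} and \eqref{brjuno}. Then
the formal linearization of $F$ converges.
\end{Theorem}

The proof has two steps. First, the homological operator splits into
finite-dimensional blocks. Each of them either has an inverse bounded by a
constant, or has bounded size, in which case Cramer's rule bounds its inverse
by a fixed power of $1/\omega$. This takes the place of Sections 3--5 of
\cite{MS22}. Second, one identity expresses the terms of $\Phi$ of degree at
most $2N$ through those of degree at most $N$, and an induction on this identity
bounds the coefficients of $\Phi$. This takes the place of Zehnder's iteration
theorem, which is quoted in \cite[Section 6]{MS22}. No linearization theorem or
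counting lemma for small divisors is used.

Several of the ideas are borrowed. The two kinds of blocks are a coarser
version of the Poincar\'e and Siegel slices of \cite{DG02,MS22}. The identity
is a truncated form of the modified Newton step of R\"ussmann \cite{Ru72} and
Zehnder \cite{Zeh77}. Newton steps on truncated series have been used to bound
coefficients in KAM theory, for instance in \cite{BL22}. Doubling the degree,
and paying for a divisor with its $N$-th root in the radius, is Brjuno's method
\cite{Bru71}. For $n=1$, P.~Bernard \cite{Ber23} gives a short account of that
method, and J.P.~Gaiv\~ao and T.~Morgadinho \cite{GM26} give a variant with a
sharp bound on the radius. Those two proofs conjugate the germ at every step,
and so must estimate inverse maps and an infinite composition. Here the germ is
never changed, and these estimates are not needed.

Section~\ref{secnot} fixes the norms and shows that Theorem~\ref{thB} implies
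Theorem~\ref{thMS}. The two steps are carried out in Sections~\ref{sechom}
and~\ref{secconv}. Section~\ref{secex} is not used in the proofs.

\section{Notations and preliminaries}\label{secnot}

We begin with the reduction to Theorem~\ref{thB}.

\begin{Lemma}\label{lemdio}
Under the assumptions of Theorem~\ref{thMS}, inequality \eqref{siegel} holds
for all divisors, with a smaller $C_0$ if necessary. In particular
\eqref{brjuno} holds.
\end{Lemma}

\begin{proof}
The moduli $|\lambda^\alpha|=\prod_{s\ge2}\mu_s^{\kappa_s}$ take only finitely
many values above $\mu_m/2$. So the divisors with
$|\lambda^\alpha|\ne|\lambda_j|$ are bounded away from $0$. Suppose that
$|\lambda^\alpha|=|\lambda_j|=\mu_i$. Then $\kappa_s=0$ for $s>i$. We are in
case (a) if $i=1$, in case (b) if $i\ge2$ and $\kappa_i\ge1$, and in case (c)
if $i\ge2$ and $\kappa_i=0$. This proves \eqref{siegel}. Hence the terms of
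\eqref{brjuno} are $O((\nu+1)2^{-\nu})$.
\end{proof}

In the rest of the proof, $A$ satisfies the assumptions of Theorem~\ref{thB}.
Vectors carry the maximum norm and matrices the associated operator norm, which
is the largest sum of moduli in a row. Both are written $|\cdot|$. The
assumptions and the conclusion are invariant under linear changes of
coordinates. By \eqref{standing}, taking a Jordan form with small off-diagonal
entries, we may therefore suppose that
\[
z=(x,y)\in\C^p\times\C^{n-p},\qquad A(x,y)=(Ux,By),
\]
where $U=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$ has entries of modulus
$1$, and $B$ is upper triangular with $|B|\le\theta$ for some
$\theta\in(0,1)$. In particular $|A|\le1$.

For a formal series $g=\sum c_\alpha z^\alpha$ with scalar, vector or matrix
coefficients, let $g_k$ be its homogeneous part of degree $k$, and set
\[
|g|_r=\sum_\alpha|c_\alpha|\,r^{|\alpha|}\in[0,\infty],\qquad \|g\|=|g|_1 .
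\]
Thus $|g|_r=\sum_k\|g_k\|r^k$. The triangle inequality gives three rules.
\begin{itemize}
\item[(N1)] $|gh|_r\le|g|_r|h|_r$.
\item[(N2)] If $h(0)=0$ and each component of $h$ has $|\cdot|_r$-norm at most
$\rho$, then $|g\circ h|_r\le|g|_\rho$. In particular $|g\circ A|_r\le|g|_r$.
\item[(N3)] If $g$ is vector valued, then $|Dg_k|_r\le k\|g_k\|r^{k-1}$.
\end{itemize}

\section{Decomposition and estimate of the homological operator}\label{sechom}

Let $\mathcal P_k$ be the space of homogeneous polynomial maps $\C^n\to\C^n$ of
degree $k$. It is preserved by the \emph{homological operator}
\[
\cL g=g\circ A-Ag .
\]

\begin{Proposition}\label{prophom}
There are $C,d\ge1$, depending only on $A$, such that for every $k\ge2$ the
operator $\cL$ is invertible on $\mathcal P_k$ and
\[
\|\cL^{-1}g\|\le K(k)\|g\|\quad(g\in\mathcal P_k),
\qquad\text{where } K(k):=C\,\omega(k)^{-d}.
\]
\end{Proposition}

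\begin{proof}
Let $\mathcal Q_l$ be the space of $\C^n$-valued homogeneous polynomials of
degree $l$ in $y$. Then $\mathcal P_k$ is the direct sum of the spaces
$x^a\mathcal Q_l$ with $|a|+l=k$, and the norm is additive over this sum. For
$h\in\mathcal Q_l$,
\[
\cL(x^ah)=x^a\,Th,\qquad Th:=\lambda^{(a,0)}\,h\circ B-Ah,\qquad
|\lambda^{(a,0)}|=1 .
\]
So it suffices to bound the inverse of each $T:\mathcal Q_l\to\mathcal Q_l$.
By (N2), $\|h\circ B\|\le\theta^l\|h\|$. Put $\gamma=1/(2|A^{-1}|)$ and fix
$l_0\ge1$ with $\theta^{l_0}\le\gamma$.

If $l\ge l_0$, then
$\|Th\|\ge\|Ah\|-\|h\circ B\|\ge2\gamma\|h\|-\gamma\|h\|$. Hence $T$ is
invertible and $\|T^{-1}\|\le1/\gamma$.

If $l<l_0$, then $\mathcal Q_l$ has dimension at most
$d:=\max_{l'<l_0}\dim\mathcal Q_{l'}$. Order its basis $y^be_j$
lexicographically in $(b,j)$, where $(e_j)$ is the standard basis of $\C^n$.
Since $A$ and $B$ are upper triangular, the matrix of $T$ is triangular, with
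diagonal entries $\lambda^{(a,b)}-\lambda_j$. Hence $|\det T|\ge\omega(k)^d$.
All entries of this matrix have modulus at most $\|T\|\le2$. Cramer's rule now
gives $\|T^{-1}\|\le C_d\,\omega(k)^{-d}$, where $C_d$ depends only on $d$.

Take $C=\max(1,1/\gamma,C_d)$.
\end{proof}

The function $K$ is non-decreasing and at least $1$. On formal series of order
at least $2$, we let $\cL^{-1}$ act degree by degree.

\section{Convergence proof}\label{secconv}

\subsection{Set up}
For $\Phi=z+\sum_{k\ge2}\Phi_k$, equation \eqref{conj} says that
$\cL\Phi_k=(f\circ\Phi)_k$ for all $k\ge2$. The right-hand side involves only
the terms of $\Phi$ of degree less than $k$. So there is exactly one formal
solution, which we call $\Phi$ from now on.

This recursion applies $\cL^{-1}$ once for each degree. The next lemma passes
from degree $N$ to degree $2N$ with a single application.

\begin{Lemma}\label{lemdouble}
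Let $N\ge1$, let $P=z+\sum_{k=2}^N\Phi_k$, and let $E=\sum_{k>N}(f\circ P)_k$.
Then, modulo terms of degree greater than $2N$,
\begin{equation}\label{double}
\Phi\equiv P+DP\cdot\cL^{-1}\big((DP\circ A)^{-1}E\big).
\end{equation}
\end{Lemma}

Here $(DP\circ A)^{-1}$ is the inverse matrix. It exists as a formal series
because $DP(0)=I$.

\begin{proof}
The series $F\circ P-P\circ A$ has order greater than $N$, by \eqref{conj}, and
it differs from $f\circ P$ by a polynomial of degree at most $N$. So it equals
$E$. Differentiating, we get
\[
(DF\circ P)\,DP=(DP\circ A)\,A+DE .
\]
Write $\Phi=P+DP\cdot\varphi$. The series $\varphi$ has order greater than $N$.
Therefore $DE\cdot\varphi$, and all terms at least quadratic in $\varphi$, have
order greater than $2N$. Taylor's formula gives
\begin{align*}
0=F\circ\Phi-\Phi\circ A
&\equiv E+(DF\circ P)\,DP\cdot\varphi-(DP\circ A)\cdot(\varphi\circ A)\\
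&\equiv E-(DP\circ A)\cdot\cL\varphi .
\end{align*}
Since $\cL^{-1}$ preserves degrees,
$\varphi\equiv\cL^{-1}\big((DP\circ A)^{-1}E\big)$.
\end{proof}

\subsection{Induction}
Since $f$ converges and has order at least $2$, there is $r_0>0$ such that
$|f|_{2r}\le r$ for $0<r\le r_0$. Define a decreasing sequence of radii by
\begin{equation}\label{radii}
r_{\nu+1}=r_\nu\,\big(48N^3K(2N)\big)^{-1/N},\qquad N=2^\nu .
\end{equation}

\begin{Lemma}\label{lemind}
For every $\nu\ge0$ we have $\|\Phi_k\|\,r_\nu^{k-1}\le k^{-3}$ for
$2\le k\le2^\nu$.
\end{Lemma}

\begin{proof}
There is nothing to prove for $\nu=0$. Assume the statement for $\nu$. Put
$N=2^\nu$, $r=r_\nu$ and $K=K(2N)$, and take $P$ and $E$ from
Lemma~\ref{lemdouble}.

By (N3), $|DP-I|_r\le\sum_{k\ge2}k^{-2}<2/3$. By (N2) the same bound holds for
$DP\circ A-I$. So (N1) and the geometric series give
\[
|DP|_r\le2,\qquad |(DP\circ A)^{-1}|_r\le3 .
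\]
Each component of $P$ has $|\cdot|_r$-norm at most
$r+r\sum_{k\ge2}k^{-3}\le2r$. So (N2) gives
\[
|E|_r\le|f\circ P|_r\le|f|_{2r}\le r .
\]
In \eqref{double} we may discard the terms of $(DP\circ A)^{-1}E$ of degree
greater than $2N$. On the remaining ones $\cL^{-1}$ has norm at most $K$, by
Proposition~\ref{prophom}. Hence
\[
\|\Phi_k\|\,r^k\le2\cdot K\cdot3\cdot r\qquad(N<k\le2N).
\]
For these $k$ we have $k-1\ge N$, so \eqref{radii} yields
\[
\|\Phi_k\|\,r_{\nu+1}^{k-1}\le6K\Big(\frac{r_{\nu+1}}{r}\Big)^{N}
=\frac1{(2N)^3}\le\frac1{k^3}.
\]
For $k\le N$ the bound persists because $r_{\nu+1}\le r_\nu$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thB} and~\ref{thMS}]
By \eqref{radii} and \eqref{brjuno},
\[
\sum_{\nu\ge0}\log\frac{r_\nu}{r_{\nu+1}}
=\sum_{\nu\ge0}2^{-\nu}\log\big(48\,C\cdot8^\nu\big)+d\,\mathcal B<\infty .
\]
So the radii decrease to a limit $r_\infty>0$. Lemma~\ref{lemind} gives
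$\|\Phi_k\|\,r_\infty^{k}\le r_\infty k^{-3}$ for every $k\ge2$, and $\Phi$
converges on the polydisc of radius $r_\infty$. This proves Theorem~\ref{thB}.

As $D\Phi(0)=I$, the sum is biholomorphic near $0$. It satisfies \eqref{conj}
because its Taylor series does, and it is unique because the formal solution is
unique. Together with Lemma~\ref{lemdio}, this proves Theorem~\ref{thMS}.
\end{proof}

\section{A Jordan block on the unit circle}\label{secex}

We justify Remark~\ref{remJ}. The phenomenon is the one found by Yoccoz
\cite{Yoc95}, and the following triangular example can be checked by hand.

Take $\xi$ of modulus $1$ with $|\xi^k-1|\ge ck^{-\sigma}$ for all $k\ge1$ and
some $c,\sigma>0$. Put $J(u,v)=\xi\,(u+v,v)$ and $A(u,v,w)=(J(u,v),w/2)$. The
eigenvalues $(\xi,\xi,1/2)$ are non-resonant and satisfy \eqref{siegel}.
Rescaling $v$ turns the off-diagonal entry into any $\epsilon\ne0$.

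Let $\partial=v\,\partial/\partial u$. On homogeneous polynomials of degree $k$
in $(u,v)$, the operator $\partial$ is nilpotent and
$h\circ J=\xi^ke^{\partial}h$. For $k\ge2$ choose $s_k$ with $e^{s_k}=2\xi^k$
and $0<|s_k|\le4$, and set
\[
h_k=(s_k+\partial)^{-1}u^k=\sum_{i=0}^k(-1)^is_k^{-i-1}\partial^iu^k,
\qquad g_k=h_k\circ J-\tfrac12h_k .
\]
Then
\[
g_k=\tfrac12\big(e^{s_k+\partial}-1\big)(s_k+\partial)^{-1}u^k
=\tfrac12\int_0^1e^{ts_k}(u+tv)^k\,dt .
\]
So $\|g_k\|\le2^k$, and $g=\sum_{k\ge2}g_k$ converges near $0$. By construction
the germ
\[
F(u,v,w)=\big(J(u,v),\,w/2+g(u,v)\big)
\]
has the formal linearization $(u,v,w+\sum_{k\ge2}h_k)$, and by non-resonance it
has no other. The coefficient of $v^k$ in $h_k$ has modulus
$k!\,|s_k|^{-k-1}\ge k!\,4^{-k-1}$. Hence this series diverges, and $F$ is not
holomorphically linearizable.

\begin{thebibliography}{Yoc95}

\bibitem[Ber23]{Ber23} P.~Bernard,
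\emph{The Siegel--Bruno linearization theorem},
Regul. Chaotic Dyn. \textbf{28} (2023), 756--762.

\bibitem[Bru71]{Bru71} A.D.~Brjuno,
\emph{Analytic form of differential equations},
Trans. Moscow Math. Soc. \textbf{25} (1971), 131--288.

\bibitem[BL22]{BL22} A.P.~Bustamante and R.~de la Llave,
\emph{Gevrey estimates for asymptotic expansions of tori in weakly dissipative
systems}, Nonlinearity \textbf{35} (2022).

\bibitem[DG02]{DG02} D.~DeLatte and T.~Gramchev,
\emph{Biholomorphic maps with linear parts having Jordan blocks: linearization
and resonance type phenomena}, Math. Phys. Electron. J. \textbf{8} (2002).

\bibitem[GM26]{GM26} J.P.~Gaiv\~ao and T.~Morgadinho,
\emph{A KAM-type proof of the Siegel--Brjuno linearization theorem in
ultradifferentiable classes}, arXiv:2612.15299 (2026).

\bibitem[MS22]{MS22} Y.~Mi and L.~Stolovitch,
\emph{On linearization of biholomorphism with non-semi-simple linear part at a
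fixed point}, arXiv:2207.08460 (2022).

\bibitem[R\"us72]{Ru72} H.~R\"ussmann,
\emph{Kleine Nenner II: Bemerkungen zur Newtonschen Methode},
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972), 1--10.

\bibitem[R\"us02]{Ru02} H.~R\"ussmann,
\emph{Stability of elliptic fixed points of analytic area-preserving mappings
under the Bruno condition},
Ergodic Theory Dynam. Systems \textbf{22} (2002), 1551--1573.

\bibitem[Sie42]{Sie42} C.L.~Siegel,
\emph{Iteration of analytic functions},
Ann. of Math. \textbf{43} (1942), 607--612.

\bibitem[Yoc95]{Yoc95} J.-C.~Yoccoz,
\emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques},
Ast\'erisque \textbf{231} (1995), 3--88.

\bibitem[Zeh77]{Zeh77} E.~Zehnder,
\emph{A simple proof of a generalization of a theorem by C.L.~Siegel},
in Geometry and Topology, Lecture Notes in Math. \textbf{597}, Springer, 1977,
855--866.

\end{thebibliography}

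\end{document}
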